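\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,dsfont,enumitem}
\allowdisplaybreaks

\newcommand{\ind}{\mathds{1}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Eu}{\mathrm{Eu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Chern classes of Schubert cells need not be unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^\circ$ be a Schubert cell in a flag manifold $G/P$. The $H$-polynomial of $X^\circ$ records, dimension by dimension, the sum of the Schubert coefficients of its Chern-Schwartz-MacPherson class. Aluffi, Mihalcea, Sch\"urmann and Su conjectured that this polynomial is always unimodal, and that it is log-concave in type $A$. We disprove both statements. Log-concavity fails for the big cell of $\Fl(1,n-1;n)$ whenever $n\geq 5$. For unimodality we construct a sequence of cells in three-step flag manifolds and express their Chern classes through a logarithmic tangent bundle. We show that the rescaled coefficients of their $H$-polynomials converge to an explicit density which is not unimodal. The same holds for the Chern-Mather classes of their closures, and it follows that unimodality fails in every classical type.
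\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group, let $B\subset P$ be a Borel and a parabolic subgroup, and let $M=G/P$. The $B$-orbits in $M$ are the Schubert cells $X_w^\circ$, and the classes of their closures $X_w$ form a basis of the Chow group $A_*(M)$. In particular the Chern-Schwartz-MacPherson (CSM) class of a cell has an expansion
\[
c_*(\ind_{X_w^\circ})=\sum_v c_{v,w}[X_v].
\]
Aluffi and Mihalcea computed the integers $c_{v,w}$ in \cite{AM09,AM16} and conjectured that they are non-negative. Huh \cite{Huh16} proved this for Grassmannians. Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS23} proved it in general, using the characteristic cycle of $\ind_{X_w^\circ}$. More recently, Liu, Sheshmani and Yau \cite{LSY26} showed that each homogeneous component of $c_*(\ind_{X_w^\circ})$ is represented by an irreducible subvariety.

These results treat one dimension at a time. To compare different dimensions, one attaches to a class $\kappa=\sum_v\kappa_v[X_v]$ its \textbf{$H$-polynomial}
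\[
H(\kappa;t)=\sum_v \kappa_v\, t^{\dim X_v},
\]
and sets $H_w(t)=H(c_*(\ind_{X_w^\circ});t)$. A polynomial $\sum h_dt^d$ is called unimodal if its coefficients first weakly increase and then weakly decrease, and log-concave if $h_d^2\geq h_{d-1}h_{d+1}$ for all $d$.

\begin{conj}[\cite{AMSS22}]\label{conj}
Let $X_w^\circ$ be a Schubert cell in $G/P$.
\begin{enumerate}[label=(\alph*)]
\item The polynomial $H_w(t)$ is unimodal with no internal zeros.
\item If $G$ is of type $A$, then $H_w(t)$ is log-concave.
\end{enumerate}
\end{conj}

Mihalcea and Singh \cite{MS} had made a parallel conjecture, in their study of cominuscule spaces, for the Mather polynomial $H(c_{\mathrm{Ma}}(X_w);t)$ of a Schubert variety. The restriction to type $A$ in these conjectures is explained by odd quadrics, where a power of the hyperplane class beyond the middle dimension is twice a Schubert class.

\begin{example}[\cite{MS,AMSS22}]\label{exam; quadric}
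For the smooth five-dimensional quadric, the $H$-polynomial of the total Chern class is $t^5+5t^4+11t^3+26t^2+18t+6$. It is unimodal but not log-concave.
\end{example}

In this paper we show that both parts of Conjecture~\ref{conj} are false. Our first observation is that the doubling in Example~\ref{exam; quadric} also takes place in type $A$.

\begin{theorem}\label{t1}
For every $n\geq 5$ the $H$-polynomial of the big cell of $\Fl(1,n-1;n)$ is not log-concave. For $n=5$ it equals
\[
t^7+6t^6+16t^5+24t^4+44t^3+24t^2+8t+1 .
\]
\end{theorem}

In the two polynomials displayed so far the doubling happens next to the largest coefficient, so it does no harm to unimodality. To move it away from the peak we let the point-hyperplane flag manifold vary in a twisted family over a Grassmannian Schubert variety. For an integer $k\geq 7$ put
\begin{equation}\label{parameters}
s=8k^2,\qquad q=s+3,\qquad n=s+4k .
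\end{equation}
Let $X_k^\circ\subset \Fl(1,q-1,q;n)$ be the Schubert cell of the permutation
\[
w_k=(\,n\ \mid\ 2,3,\ldots,s,\ s+k,\ s+2k\ \mid\ 1\ \mid\ \text{the other values in increasing order}\,),
\]
and let $X_k$ be its closure. Its dimension is $16k^2+7k-3$.

\begin{theorem}\label{t2}
For all sufficiently large $k$, neither the $H$-polynomial of the cell $X_k^\circ$ nor the Mather polynomial of $X_k$ is unimodal.
\end{theorem}

We deduce this from a description of the asymptotic shape of the coefficients. Define
\begin{align*}
Q(v)&=32\cdot \mathrm{vol}\left\{(v_1,v_2,v_3)\in [0,\tfrac12]\times[0,\tfrac14]\times[0,\tfrac14] \ \middle|\ v_1+v_2+v_3\leq v\right\},\\
\rho(u)&=e^{-u^2/2}\big(1+Q(-u)\big).
\end{align*}
The function $Q$ is continuous, vanishes for $v\leq 0$ and equals $1$ for $v\geq 1$.

\begin{theorem}[Limit Shape]\label{t3}
Let $\sum_d h_{k,d}\,t^d$ be the $H$-polynomial of $X_k^\circ$. There are constants $C_k>0$ such that
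\[
\lim_{k\to\infty}\frac{1}{C_k}\sum_d h_{k,d}\; g\!\left(\frac{d-8k^2-\frac72k}{2k}\right)=\int_{\mathbb{R}}g(u)\rho(u)\,du
\]
for every continuous function $g$ with compact support. The same statement holds for the Mather polynomial of $X_k$, with $16C_k$ in place of $C_k$.
\end{theorem}

The factor $1+Q(-u)$ is the doubling of Theorem~\ref{t1}, spread over an interval by the twist. At $u=0$ the function $Q$ vanishes to third order, whereas the Gaussian falls off to second order. So $\rho$ keeps a local maximum at $0$, and the doubling creates a higher one further to the left.

\begin{corollary}\label{c1}
In each of the types $A$, $B$, $C$, $D$ and in every sufficiently large rank, some $G/P$ contains a Schubert cell whose $H$-polynomial is not unimodal.
\end{corollary}

The proof of Theorem~\ref{t2} is asymptotic, and we do not determine the first $k$ for which it applies. Our flag manifolds are neither cominuscule nor complete, so the cominuscule conjecture of \cite{MS} and the case $P=B$ of Conjecture~\ref{conj} remain open.

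In \S\ref{sec; pre} we recall the logarithmic formula for Chern classes that we need and prove some elementary facts about Schubert coefficients. Theorem~\ref{t1} is proved in \S\ref{sec; bigcell}. In \S\ref{sec; model} we realise $X_k^\circ$ as a hypersurface in the complement of a normal crossing divisor, which expresses its Chern class as an explicit polynomial in five divisor classes. In \S\ref{sec; monomials} we study the Schubert coefficients of a single monomial. The remaining results are proved in \S\ref{sec; limit} by averaging over the monomials.

\section{Preliminaries}\label{sec; pre}

\subsection{Chern classes and logarithmic tangent bundles}

All varieties are complex. We write $c_*$ for MacPherson's transformation from constructible functions to Chow groups \cite{Mac74}, \cite[Example 19.1.7]{Fulton}. It commutes with proper pushforward and with restriction to open subsets, and $c_*(\ind_Y)=c(TY)\cap[Y]$ if $Y$ is nonsingular. The Chern-Mather class of a variety $X$ is $c_{\mathrm{Ma}}(X)=c_*(\Eu_X)$, where $\Eu_X$ is the local Euler obstruction.

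Let $D=\sum D_i$ be a simple normal crossing (SNC) divisor in a nonsingular variety $Y$. By Aluffi \cite{Al99} and Goresky-Pardon \cite{GP02},
\begin{equation}\label{logformula}
c_*(\ind_{Y\setminus D})=c\big(TY(-\log D)\big)\cap[Y]=\frac{c(TY)}{\prod_i(1+D_i)}\cap [Y].
\end{equation}
For a hypersurface $V\subset Y$, the double restriction formula of Liao and Zhang \cite{LZ25} writes $c_*(\ind_{V\setminus D})$ as a main term plus a correction built from the Segre class of the logarithmic Jacobian scheme of $V$. We only need to know where the correction is supported, and we include the short proof of this weaker statement.

\begin{lemma}[cf.\ \cite{LZ25}]\label{lemma; log}
Let $V\subset Y$ be a nonsingular hypersurface which is transverse to all strata of $D$ outside a closed subset $\Sigma\subset V$. Then the equality
\[
c_*(\ind_{V\setminus D})=\frac{c\big(TY(-\log D)\big)}{1+V}\cap [V]
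\]
holds in $A_d(V)$ for every $d>\dim\Sigma$.
\end{lemma}

\begin{proof}
On $V\setminus\Sigma$ the divisor $D|_V$ is SNC and there is an exact sequence
\[
0\to TV(-\log D|_V)\to TY(-\log D)|_V\to \mathscr{O}_V(V)\to 0 .
\]
By \eqref{logformula} the two sides have the same restriction to $V\setminus\Sigma$. Their difference therefore comes from $A_*(\Sigma)$.
\end{proof}

\subsection{Sums of Schubert coefficients}

The Schubert varieties of $M=G/P$ are exactly its irreducible $B$-stable closed subvarieties, and an effective class is a non-negative combination of their classes. We define a linear functional on $A_*(M)$ by
\[
\sigma\Big(\sum_v\kappa_v[X_v]\Big)=\sum_v\kappa_v .
\]
The coefficient of $t^d$ in $H(\kappa;t)$ is the value of $\sigma$ on the $d$-dimensional component of $\kappa$.

\begin{lemma}\label{lemma; nef}
Let $\ell_1,\ldots,\ell_r$ be nef divisor classes on $M$ whose sum is ample. For any effective class $\kappa\in A_d(M)$ we have
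\[
0\leq\sigma(\kappa)\leq\sum_{i_1+\cdots+i_r=d}\int \ell_1^{i_1}\cdots \ell_r^{i_r}\cap\kappa .
\]
\end{lemma}

\begin{proof}
We may assume $\kappa=[X_v]$. The terms on the right are then non-negative integers, and they are not all zero because $(\sum\ell_i)^d$ has positive degree on $X_v$.
\end{proof}

\subsection{The incidence divisor}\label{sec; incidence}

Let $E_1\subset\cdots\subset E_n=\mathbb{C}^n$ be the flag fixed by $B$, and let $3\leq q\leq n$. Denote by $\widetilde M$ the variety of triples $(L,K,F)$, where $F\in\Gr(q,n)$, $L$ is a line in $F$ and $K$ is a hyperplane in $F$. It is the fibre product of two projective bundles over $\Gr(q,n)$. We use the same letters for the tautological bundles and put
\[
x=c_1(L^\vee),\qquad y=c_1(F/K).
\]
The flag manifold $M=\Fl(1,q-1,q;n)$ is the divisor $\{L\subset K\}$ in $\widetilde M$, and its class is $x+y$. For $q=n$ this is $\Fl(1,n-1;n)\subset \mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$.

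The ring $A^*(M)$ is generated by $x$ and $y$ over $A^*(\Gr(q,n))$, so the restriction $A^*(\widetilde M)\to A^*(M)$ is onto. By the projection formula and Poincar\'e duality, the pushforward $A_*(M)\to A_*(\widetilde M)$ is injective. Thus Schubert expansions can be read off in $\widetilde M$.

Let $W\subset\Gr(q,n)$ be a Schubert variety all of whose members contain $E_s$, for some $s\leq q$. For $1\leq i\leq s$ and $0\leq j\leq\min(s,q-1)$ we set
\[
A_W(i,j)=\{(L,K,F)\in\widetilde M \mid F\in W,\ L\subset E_i,\ K\supset E_j\}.
\]
This is an irreducible $B$-stable subvariety of $\widetilde M$.

\begin{lemma}\label{lemma; doubling}
Assume $2\leq i\leq s$ and $0\leq j<\min(s,q-1)$. Then $(x+y)\cap[A_W(i,j)]$ is the class of one Schubert variety of $M$ if $i\geq j+2$, and is the sum of two such classes if $i\leq j+1$.
\end{lemma}

\begin{proof}
Suppose $i\geq j+2$. The scheme $A_W(i,j)\cap M$ is a Zariski locally trivial bundle over $W$. Its fibre is the hypersurface of $\mathbb{P}^{i-1}\times\mathbb{P}^{q-j-1}$ defined by a bilinear form of rank $i-j\geq 2$, which is reduced and irreducible. So $A_W(i,j)\cap M$ is a reduced and irreducible divisor in $A_W(i,j)$. Being $B$-stable, it is a Schubert variety.

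Suppose $i\leq j+1$. We have
\[
(x+y)\cap[A_W(i,j)]=[A_W(i-1,j)]+[A_W(i,j+1)].
\]
Both varieties on the right lie in $M$, since $E_{i-1}\subset E_j$ and $E_i\subset E_{j+1}$. Hence they are Schubert varieties.
\end{proof}

To divide by the factor $1+x+y$ coming from Lemma~\ref{lemma; log} we will use the polynomials
\begin{equation}\label{Phi}
\Phi_a(x,y)=\sum_{j=0}^{a-1}(xy)^j\big((1+x)(1+y)\big)^{a-1-j}
=\frac{\big((1+x)(1+y)\big)^a-(xy)^a}{1+x+y}.
\end{equation}

\section{The Big Cell of the Point-Hyperplane Flag Manifold}\label{sec; bigcell}

In this section $q=n$. Take homogeneous coordinates $\xi_i$ for $L$ and $\eta_i$ for $K$ adapted to the flag $E_\bullet$, so that $M=\{\sum\xi_i\eta_i=0\}$. The big cell is $M\setminus D$, where
\[
D=\{L\subset E_{n-1}\}\cup\{K\supset E_1\}=\{\xi_n\eta_1=0\}.
\]

\begin{lemma}\label{lemma; transverse}
The hypersurface $M$ is transverse to all strata of $D$ away from the point $(L,K)=(E_1,E_{n-1})$.
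\end{lemma}

\begin{proof}
On $\{\xi_n=0\}$ the partial derivatives of $\sum\xi_i\eta_i$ with respect to $\eta_1,\ldots,\eta_{n-1}$ are $\xi_1,\ldots,\xi_{n-1}$, which have no common zero. The component $\{\eta_1=0\}$ is treated symmetrically. On the intersection the equation becomes $\sum_{1<i<n}\xi_i\eta_i=0$. This is singular only where $\xi_i=\eta_i=0$ for all $1<i<n$.
\end{proof}

\begin{proposition}\label{prop; bigcell}
Put $N=n-2$ and write $\Phi_{N+1}(t,t)=\sum_m p_mt^m$. The $H$-polynomial of the big cell of $\Fl(1,n-1;n)$ is
\[
\sum_{m=0}^{N}p_m\,t^{2N+1-m}+\sum_{m=N+1}^{2N}2p_m\,t^{2N+1-m}+1 .
\]
\end{proposition}

\begin{proof}
The constant term is the Euler characteristic of the cell. By Lemmas~\ref{lemma; log} and~\ref{lemma; transverse}, in positive dimensions the CSM class of the cell is
\[
\frac{(1+x)^{n-1}(1+y)^{n-1}}{1+x+y}\cap[M]=\Phi_{N+1}(x,y)\cap[M].
\]
Here we used that $(xy)^{n-1}$ has degree greater than $\dim M=2N+1$. Every monomial $x^\alpha y^\beta$ of $\Phi_{N+1}$ has $\alpha,\beta\leq n-2$. In $\widetilde M$ we have
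\[
x^\alpha y^\beta\cap[M]=(x+y)\cap[A_W(n-\alpha,\beta)],
\]
where $W$ is the point $\Gr(n,n)$. By Lemma~\ref{lemma; doubling} with $s=n$, the value of $\sigma$ on this class is $1$ if $\alpha+\beta\leq N$ and $2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
From \eqref{Phi} we get
\[
p_m=\sum_{j=0}^{N}\binom{2N-2j}{2N-m},\qquad p_m+2p_{m-1}=\binom{2N+2}{m}\quad (1\leq m\leq 2N).
\]
For $N=3$ the sequence $p_m$ is $1,6,16,24,22,12,4$, which gives the polynomial in the statement. It remains to show that
\begin{equation}\label{notLC}
p_N^2<2\,p_{N-1}\,p_{N+1}\qquad\text{for all } N\geq 3 .
\end{equation}
For $N=3,4,5$ the triple $(p_{N-1},p_N,p_{N+1})$ equals $(16,24,22)$, $(62,86,80)$ and $(239,314,296)$ respectively, and \eqref{notLC} holds.

Let $N\geq 6$ and put $b=\binom{2N}{N}$. For $N\leq r\leq 2N$ we have $\binom{r-2}{N}\leq\frac14\binom{r}{N}$, so $p_N\leq\frac43b$. On the other hand
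\[
p_{N-1}\geq\binom{2N}{N+1}\geq\frac67\,b,\qquad
p_{N+1}=\Big(4-\frac{2}{N+1}\Big)b-2p_N\geq\frac{22}{21}\,b .
\]
Hence $2p_{N-1}p_{N+1}\geq\frac{88}{49}b^2>\frac{16}{9}b^2\geq p_N^2$.
\end{proof}

\section{A Logarithmic Model for the Twisted Cells}\label{sec; model}

From now on $k\geq 7$, the numbers $s,q,n$ are given by \eqref{parameters}, and $M=\Fl(1,q-1,q;n)$. We write $E'_a=E_{s+a}/E_s$, and we identify $\Gr(3,E'_{4k})$ with $\{F\supset E_s\}\subset\Gr(q,n)$ by setting $S=F/E_s$. For a partition $\mu=(\mu_1\geq\mu_2\geq\mu_3)$ with $\mu_1\leq 4k-3$, let $W_\mu^\circ$ be the cell on which $\dim (S\cap E'_a)$ jumps at $a=\mu_3+1$, $\mu_2+2$ and $\mu_1+3$. Its closure $W_\mu$ has dimension $|\mu|$. We denote by $I_\mu$ the preimage of $W_\mu$ in $M$.

Put $(a_1,a_2,a_3)=(k,2k,4k)$ and $\lambda=(4k-3,2k-2,k-1)$. Then
\[
X_k^\circ=\{(L,K,F)\in M\mid F\in W_\lambda^\circ,\ L\not\subset E_{n-1},\ K\not\supset E_1\},\qquad X_k=I_\lambda .
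\]

As in \cite{AM09}, we resolve $W_\lambda$ by the tower of projective bundles
\[
Z=\{S_1\subset S_2\subset S_3\mid \dim S_l=l,\ S_l\subset E'_{a_l}\}
\]
of Kempf and Laksov \cite{KL74}. It has dimension $7k-6$, and $\pi_Z\colon Z\to W_\lambda$ sends a flag to $S=S_3$. Let $z_l=c_1((S_l/S_{l-1})^\vee)$, where $S_0=0$. The divisor $D_l=\{S_l\subset E'_{a_l-1}\}$ is a relative hyperplane in the $l$-th step of the tower and has class $z_l$. So $D_1+D_2+D_3$ is SNC, and $\pi_Z$ maps its complement isomorphically onto $W_\lambda^\circ$.

Let $I\subset Y$ be the pullback of $M\subset\widetilde M$ along $Z\to\Gr(q,n)$, and let $\pi\colon I\to M$ be the induced map. Both $Y$ and $I$ are nonsingular, and
\[
\dim I=2s+7k-3 .
\]
Let $D\subset Y$ be the sum of the pullbacks of $D_1,D_2,D_3$ and of the two relative hyperplanes
\[
\{L\subset F'\}\quad\text{and}\quad\{K\supset E_1\},
\]
where $F'\subset F$ is the preimage of $S_2\subset S$. The last two divisors have classes $x-z_3$ and $y$. The divisor $D$ is SNC. Over $W_\lambda^\circ$ we have $F'=F\cap E_{n-1}$, so $\pi$ maps $I\setminus D$ isomorphically onto $X_k^\circ$.

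We introduce the polynomials $\Phi=\Phi_{s-1}(x,y)$ and
\begin{align*}
\Theta&=\sum_{i_1=0}^{k-1}\ \sum_{i_2=0}^{k-1}\ \sum_{i_3=0}^{2k-1}
z_1^{i_1+i_2}z_2^{i_3}\,(1+z_1)^{k-1}(1+z_2)^{2k-2-i_1}(1+z_3)^{4k-3-i_2-i_3},\\
R&=(1+x)(1+x-z_1)(1+x-z_2)\prod_{l=1}^3(1+y+z_l),\\
R'&=R\cdot(1+x-z_3)(1+y)\prod_{l=1}^3(1+z_l).
\end{align*}
All exponents in $\Theta$ are non-negative, so $\Phi$ and $\Theta$ have non-negative coefficients. The polynomials $R$ and $R'$ have coefficients of both signs, but they do not depend on $k$. When all variables are set to $1$ they take the values $54$ and $16\cdot 54$.

\begin{proposition}\label{prop; class}
In every dimension $d\geq 7k$ we have
\[
c_*(\ind_{X_k^\circ})=\pi_*\big(R\,\Phi\,\Theta\cap[I]\big),\qquad
c_{\mathrm{Ma}}(X_k)=\pi_*\big(R'\,\Phi\,\Theta\cap[I]\big).
\]
\end{proposition}

\begin{proof}
The Euler sequences of the tower and \eqref{logformula} give
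\begin{equation}\label{logZ}
c\big(TZ(-\log(D_1+D_2+D_3))\big)=\frac{\prod_l(1+z_l)^{a_l-1}}{\prod_{l<l'}(1+z_{l'}-z_l)} .
\end{equation}
The bundle $E'_{a_l}\otimes(S_l/S_{l-1})^\vee$ has a filtration by subbundles with a trivial graded piece. Its top Chern class $z_l^{a_l}$ therefore vanishes, and
\[
\frac{1}{1+z_{l'}-z_l}=\sum_{i=0}^{a_l-1}\frac{z_l^{\,i}}{(1+z_{l'})^{i+1}} .
\]
Substituting this for the pairs $(l,l')=(1,2),(1,3),(2,3)$ shows that \eqref{logZ} equals $\Theta$.

The relative tangent bundle of $Y\to Z$ has total Chern class
\[
(1+x)^s(1+y)^s\prod_{l=1}^3(1+x-z_l)(1+y+z_l).
\]
Dividing by $(1+x-z_3)(1+y)$, we obtain
\begin{align*}
c\big(TY(-\log D)\big)&=R\,\Theta\,\big((1+x)(1+y)\big)^{s-1},\\
c(TY)&=R'\,\Theta\,\big((1+x)(1+y)\big)^{s-1}.
\end{align*}
By \eqref{Phi}, the quotient of $((1+x)(1+y))^{s-1}$ by $1+x+y$ agrees with $\Phi$ up to terms of degree at least $2s-2$. On $I$ such terms contribute only in dimensions at most $7k-1$.

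Locally on $Z$ we can trivialise $F$ compatibly with the subbundles $E_1\subset F'$. Lemma~\ref{lemma; transverse} then shows that $I$ is transverse to all strata of $D$ outside the section $\Sigma=\{L=E_1,\ K=F'\}$, which has dimension $7k-6$. The first formula now follows from Lemma~\ref{lemma; log} and the equality $\pi_*\ind_{I\setminus D}=\ind_{X_k^\circ}$.

For the second formula we follow Jones \cite{Jo10}. The fibres of $\pi_Z$ have dimension at most $3$. They are points unless $\dim (S\cap E'_k)\geq 2$ or $S\subset E'_{2k}$, and these loci have codimension at least $k\geq 7$ in $W_\lambda$. So $\pi_Z$ is a small resolution. By \cite{BFL90}, the characteristic cycle of the intersection cohomology complex of a Grassmannian Schubert variety is its conormal space. Hence $\pi_{Z*}\ind_Z=\Eu_{W_\lambda}$. Since $X_k\to W_\lambda$ is smooth, it follows that $\pi_*\ind_I=\Eu_{X_k}$. Thus $c_{\mathrm{Ma}}(X_k)$ is the pushforward of $c(TY)(1+x+y)^{-1}\cap[I]$.
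\end{proof}

\section{Schubert Coefficients of Monomials}\label{sec; monomials}

For non-negative integers $\alpha,\beta$ and $e=(e_1,e_2,e_3)$ we write $z^e=z_1^{e_1}z_2^{e_2}z_3^{e_3}$ and
\[
\sigma(\alpha,\beta,e)=\sigma\Big(\pi_*\big(x^\alpha y^\beta z^e\cap[I]\big)\Big).
\]
We compute this number when $\alpha$ and $\beta$ are away from their extreme values, and we bound it in general.

\begin{lemma}\label{lemma; KL}
The class $\pi_*(z^e\cap[I])$ is either zero or of the form $\pm[I_\mu]$ with $|\mu|\leq 7k-6$. If the numbers $b_l=a_l-e_l$ satisfy $0<b_1<b_2<b_3$, then it equals $[I_\mu]$ for $\mu=(b_3-3,\,b_2-2,\,b_1-1)$.
\end{lemma}

\begin{proof}
By flat base change it suffices to prove the corresponding statement for $\pi_{Z*}(z^e\cap[Z])$ and $[W_\mu]$. In $\Fl(1,2,3;4k)$ the variety $Z$ has class $z_1^{3k}z_2^{2k}$, so $z^e\cap[Z]$ has class $\prod_l z_l^{4k-b_l}$. The pushforward to the Grassmannian antisymmetrises a polynomial in the Chern roots $z_1,z_2,z_3$ of $S^\vee$ and divides it by $\prod_{l<l'}(z_l-z_{l'})$. A monomial is thus sent to zero or, up to sign, to a Schur polynomial. When $0<b_1<b_2<b_3$ the result is the Schur polynomial of $(4k-2-b_1,\,4k-1-b_2,\,4k-b_3)$, which is the class of $W_\mu$.
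\end{proof}

For a partition $\mu$ we put $\mu_4=0$ and
\[
\Pi(\mu)=\{m\in\mathbb{Z}^3\mid 0\leq m_l\leq\mu_l-\mu_{l+1}\ \text{ for } l=1,2,3\}.
\]
Let $\theta_r$ be the degree $r$ component of $c(S)^{-1}$. Pieri's rule \cite[\S 14.7]{Fulton} reads
\begin{equation}\label{Pieri}
\theta_r\cap[W_\mu]=\sum_{m\in\Pi(\mu),\ |m|=r}[W_{\mu-m}].
\end{equation}

\begin{proposition}\label{prop; bulk}
Assume $|\mu|\leq 7k-6$, $7k\leq\alpha\leq s$ and $0\leq\beta<s$. Then
\[
\sigma\big(x^\alpha y^\beta\cap[I_\mu]\big)=\#\Pi(\mu)+\#\{m\in\Pi(\mu)\mid |m|\leq\alpha+\beta-s-2\}.
\]
\end{proposition}

\begin{proof}
For any partition $\nu$ let $Y_\nu$ be the preimage of $W_\nu$ in $\widetilde M$. In $Y_\nu$ the locus $\{L\subset E_s\}$ is the zero scheme of a regular section of $S\otimes L^\vee$. Hence
\[
[A_{W_\nu}(i,j)]=x^{s-i}y^j\,c_3(S\otimes L^\vee)\cap[Y_\nu].
\]
We have $c_3(S\otimes L^\vee)=\sum_l c_l(S)x^{3-l}$, and classes of degree greater than $|\mu|$ pulled back from $W_\mu$ vanish on $Y_\mu$. Since $\alpha-3\geq|\mu|$, it follows that
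\[
x^\alpha\cap[Y_\mu]=\sum_{r=0}^{|\mu|}x^{\alpha-3-r}\,c_3(S\otimes L^\vee)\,\theta_r\cap[Y_\mu].
\]
Multiplying by $(x+y)y^\beta$ and using \eqref{Pieri}, we get
\[
x^\alpha y^\beta\cap[I_\mu]=\sum_{m\in\Pi(\mu)}(x+y)\cap\big[A_{W_{\mu-m}}(s+3-\alpha+|m|,\ \beta)\big]
\]
in $A_*(\widetilde M)$. The index $i=s+3-\alpha+|m|$ lies between $3$ and $s$, so Lemma~\ref{lemma; doubling} applies. The term indexed by $m$ contributes $2$ if $i\leq\beta+1$, that is if $|m|\leq\alpha+\beta-s-2$, and it contributes $1$ otherwise.
\end{proof}

\begin{lemma}\label{lemma; crude}
There is an absolute constant $C$ such that $|\sigma(\alpha,\beta,e)|\leq \exp(Ck\log k)$ for all $\alpha$, $\beta$ and $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma; KL} it is enough to bound $\sigma(x^\alpha y^\beta\cap[I_\mu])$ for $|\mu|<7k$. All exponents below may be assumed to be at most $\dim I_\mu=O(k^2)$.

Let $f=c_1(F^\vee)$ and $y'=c_1(K^\vee)=y+f$. The classes $x,y',f$ come from globally generated line bundles, and their sum is ample on $M$. Since $f^{7k}\cap[I_\mu]=0$, we have
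\[
x^\alpha y^\beta\cap[I_\mu]=\sum_{r<7k}(-1)^r\binom{\beta}{r}\,x^\alpha (y')^{\beta-r}f^r\cap[I_\mu].
\]
The classes $x^\alpha (y')^{\beta-r}f^r\cap[I_\mu]$ are effective, and the binomial coefficients are at most $\exp(O(k\log k))$. By Lemma~\ref{lemma; nef}, whose sum has $O(k^4)$ terms, it suffices to bound the intersection numbers $\int x^a(y')^bf^r\cap[I_\mu]$ by $\exp(O(k\log k))$. Expanding $y'=y+f$ in the same way, we are reduced to the numbers $\int x^ay^bf^r\cap[I_\mu]$.

Along the two projective bundles, $x^{q-1+i}$ pushes forward to $\theta_i$ and $y^{q-1+j}$ to $(-1)^j\theta_j$. As $I_\mu$ has class $x+y$ in $Y_\mu$, each of our numbers is a signed sum of at most two numbers of the form $\int\theta_i\theta_j\theta_1^{\,r}\cap[W_\mu]$. By \eqref{Pieri} such a number counts certain chains of partitions from $\mu$ to $0$ with prescribed sizes. Each chain can be refined to one that removes a single box at a time, and distinct chains have distinct refinements. So the number is at most $3^{|\mu|}$.
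\end{proof}

\section{The Limit Shape and the Failure of Unimodality}\label{sec; limit}

\subsection{Random monomials}

We write $\Phi(\mathbf 1)$ and $\Theta(\mathbf 1)$ for the sums of the coefficients of $\Phi$ and $\Theta$. Let $x^\alpha y^\beta z^e$ be a random monomial of $\Phi\,\Theta$, chosen with probability proportional to its coefficient, and put
\[
\zeta_k=\frac{\alpha+\beta-s}{2k}.
\]

\begin{lemma}\label{lemma; prob}
The following hold as $k\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\zeta_k$ converges in distribution to a standard normal variable.
\item $e/k$ converges in probability to $(\frac12,1,2)$.
\item The event $\mathcal{G}=\{s/4\leq\alpha,\beta\leq 3s/4\}$ fails with probability $O(\exp(-\varepsilon k^2))$, for an absolute constant $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Phi}, the pair $(\alpha,\beta)$ can be sampled in two steps. First choose $j\in\{0,\ldots,s-2\}$ with probability proportional to $4^{-j}$. Then let $\alpha-j$ and $\beta-j$ be independent binomial variables with $s-2-j$ trials and success probability $\frac12$. Given $j$, the sum $\alpha+\beta$ has mean $s-2+j$ and variance $4k^2-1-j/2$. Since $j$ has bounded expectation, (i) follows from the central limit theorem.

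The probability that $j>s/8$ is $O(4^{-s/8})$. Given $j\leq s/8$, the mean of $\alpha$ is within $s/8$ of $s/2$. Hoeffding's inequality then bounds the conditional probability of $|\alpha-s/2|>s/4$ by $2\exp(-s/32)$. The same holds for $\beta$, and (iii) follows.

Likewise, $e$ is sampled by choosing $(i_1,i_2,i_3)$ with probability proportional to $2^{-i_1-i_2-i_3}$, and then letting $e_1-i_1-i_2$, $e_2-i_3$ and $e_3$ be binomial variables with success probability $\frac12$. The numbers of trials are $k-1$, $2k-2-i_1$ and $4k-3-i_2-i_3$ respectively. The indices $i_l$ have bounded expectation, so (ii) follows from the law of large numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $u_k(d)=(d-s-\frac72k)/(2k)$. As $g$ has compact support, for large $k$ we have $g(u_k(d))=0$ whenever $d<7k$. So we may use Proposition~\ref{prop; class}.

Fix a monomial $x^{\alpha_0}y^{\beta_0}z^{e_0}$ of $R$, and write $(\alpha',\beta',e')=(\alpha+\alpha_0,\beta+\beta_0,e+e_0)$. The class $x^{\alpha'}y^{\beta'}z^{e'}\cap[I]$ has dimension
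\[
d'=2s+7k-3-\alpha'-\beta'-|e'| .
\]
The sum $\sum_dh_{k,d}\,g(u_k(d))$ is a linear combination of the quantities
\begin{equation}\label{expectation}
\Phi(\mathbf 1)\,\Theta(\mathbf 1)\cdot\mathbb{E}\big[\sigma(\alpha',\beta',e')\,g(u_k(d'))\big],
\end{equation}
one for each monomial of $R$, with the coefficients of $R$ as weights. We claim that
\begin{equation}\label{claim}
\lim_{k\to\infty}\frac{4}{k^3}\,\mathbb{E}\big[\sigma(\alpha',\beta',e')\,g(u_k(d'))\big]=\frac{1}{\sqrt{2\pi}}\int_{\mathbb{R}}g(u)\rho(u)\,du
\end{equation}
for every such monomial.

By Lemma~\ref{lemma; crude} and Lemma~\ref{lemma; prob}(iii), the complement of $\mathcal G$ contributes $O(\exp(Ck\log k-\varepsilon k^2))$ to the expectation, which tends to zero. On $\mathcal G$ we have $7k\leq\alpha'\leq s$ and $\beta'<s$ once $k$ is large. Lemma~\ref{lemma; KL} and Proposition~\ref{prop; bulk} then give
\begin{equation}\label{bounded}
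|\sigma(\alpha',\beta',e')|\leq 2(7k)^3\qquad\text{on }\mathcal G .
\end{equation}

We write $o_{\mathbb P}(1)$ for any quantity tending to zero in probability. By Lemma~\ref{lemma; prob}(ii) the numbers $b_l=a_l-e'_l$ satisfy $(b_1,b_2,b_3)/k=(\frac12,1,2)+o_{\mathbb P}(1)$. So with probability tending to $1$ we have $\pi_*(z^{e'}\cap[I])=[I_\mu]$, where
\[
\frac{1}{2k}(\mu_1-\mu_2,\ \mu_2-\mu_3,\ \mu_3)=\Big(\frac12,\frac14,\frac14\Big)+o_{\mathbb P}(1).
\]
After scaling by $1/(2k)$, the two lattice point counts in Proposition~\ref{prop; bulk} are Riemann sums for the volumes of a box and of its intersection with a half-space $v_1+v_2+v_3\leq v$. The error is uniform in $v$. Here $v=\zeta_k+O(1/k)$, and $Q$ is uniformly continuous. Since $(2k)^3/32=k^3/4$, we obtain
\[
\frac{4}{k^3}\,\sigma(\alpha',\beta',e')=1+Q(\zeta_k)+o_{\mathbb P}(1).
\]
Also $|e'|/k=\frac72+o_{\mathbb P}(1)$, so $u_k(d')=-\zeta_k+o_{\mathbb P}(1)$.

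It now follows from Lemma~\ref{lemma; prob} that the random variables
\[
\frac{4}{k^3}\,\sigma(\alpha',\beta',e')\,g(u_k(d'))\,\ind_{\mathcal G}
\]
converge in distribution to $(1+Q(\zeta))\,g(-\zeta)$, where $\zeta$ is standard normal. They are uniformly bounded by \eqref{bounded}, so their expectations converge as well. This proves \eqref{claim}.

The polynomial $R$ is independent of $k$ and its coefficients add up to $54$. Summing the terms \eqref{expectation} therefore gives the theorem with
\[
C_k=\frac{54\,\Phi(\mathbf 1)\,\Theta(\mathbf 1)\,k^3}{4\sqrt{2\pi}} .
\]
For the Mather polynomial we replace $R$ by $R'$, whose coefficients add up to $16\cdot 54$.
\end{proof}

\subsection{The two peaks}

\begin{proof}[Proof of Theorem~\ref{t2}]
For $0\leq v\leq\frac14$ we have $Q(v)=\frac{16}{3}v^3$. Hence
\[
\rho(-1)=2e^{-1/2}>1,\qquad
\rho\big(-\tfrac1{16}\big)=e^{-1/512}\big(1+\tfrac{1}{768}\big)<1,\qquad
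\rho(0)=1 .
\]
Choose continuous functions $g_1,g_2,g_3\geq 0$ of integral $1$, supported in disjoint intervals around $-1$, $-\frac1{16}$ and $0$ respectively. If the intervals are small enough, then
\[
\int g_2\,\rho<\min\Big(\int g_1\,\rho,\ \int g_3\,\rho\Big).
\]
Let $\sum_d h_{k,d}t^d$ be either of the two polynomials, and consider the weighted averages
\[
\overline h_i=\frac{\sum_d h_{k,d}\,g_i(u_k(d))}{\sum_d g_i(u_k(d))},\qquad i=1,2,3 .
\]
Each denominator is asymptotic to $2k$. So Theorem~\ref{t3} gives $\overline h_2<\min(\overline h_1,\overline h_3)$ for large $k$. We can pick $d_i$ with $g_i(u_k(d_i))>0$ such that $h_{k,d_1}\geq\overline h_1$, $h_{k,d_2}\leq\overline h_2$ and $h_{k,d_3}\geq\overline h_3$. Then $d_1<d_2<d_3$ and
\[
h_{k,d_1}>h_{k,d_2}<h_{k,d_3},
\]
so the polynomial is not unimodal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Fix $k$ as in Theorem~\ref{t2}. If $G$ is of classical type and has rank at least $n$, then its Dynkin diagram contains a subdiagram of type $A_{n-1}$. Let $P$ be the parabolic subgroup obtained by omitting the nodes $1$, $q-1$ and $q$ of this subdiagram. The orbit of the base point of $G/P$ under the Levi subgroup of the subdiagram is a closed copy of $\Fl(1,q-1,q;n)$, and its Schubert cells are Schubert cells of $G/P$. Since $c_*$ commutes with closed embeddings, the $H$-polynomial of $X_k^\circ$ is unchanged.
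\end{proof}

\begin{remark}
The dip of $\rho$ is very shallow: $\rho(-\frac1{16})$ differs from $\rho(0)$ by less than $10^{-3}$. One should therefore expect the failure of unimodality in our family to begin far beyond the range of direct computation.
\end{remark}

\begin{question}
Does Conjecture~\ref{conj} hold for Grassmannians, or for complete flag manifolds? For general $G/P$, is the number of peaks of $H_w(t)$ bounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{Al99}
P.~Aluffi, \emph{Differential forms with logarithmic poles and Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999).

\bibitem{AM09}
P.~Aluffi and L.~C. Mihalcea, \emph{Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem{AM16}
P.~Aluffi and L.~C. Mihalcea, \emph{Chern-Schwartz-MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. \textbf{152} (2016).

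\bibitem{AMSS22}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann and C.~Su, \emph{From motivic Chern classes of Schubert cells to their Hirzebruch and CSM classes}, arXiv:2212.12509.

\bibitem{AMSS23}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann and C.~Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023).

\bibitem{BFL90}
P.~Bressler, M.~Finkelberg and V.~Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. \textbf{61} (1990).

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GP02}
M.~Goresky and W.~Pardon, \emph{Chern classes of automorphic vector bundles}, Invent. Math. \textbf{147} (2002).

\bibitem{Huh16}
J.~Huh, \emph{Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem{Jo10}
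B.~F. Jones, \emph{Singular Chern classes of Schubert varieties via small resolution}, Int. Math. Res. Not. (2010).

\bibitem{KL74}
G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974).

\bibitem{LZ25}
X.~Liao and X.~Zhang, \emph{Logarithmic versions of Ginzburg's sharp operation for free divisors}, arXiv preprint, 2025.

\bibitem{LSY26}
Y.~Liu, A.~Sheshmani and S.-T. Yau, \emph{Hodge rigidity of Chern classes}, arXiv:2603.25456.

\bibitem{Mac74}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974).

\bibitem{MS}
L.~C. Mihalcea and R.~Singh, \emph{Mather classes and conormal spaces of Schubert varieties in cominuscule spaces}, Algebr. Geom. \textbf{10} (2023).

\end{thebibliography}

\end{document}
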